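\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\man}{\mathcal{X}}
\newcommand{\vol}{\textup{Vol}}
\newcommand{\cov}{\textup{Cov}}
\newcommand{\osc}{\textup{osc}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{Asymptotic laws for the number of nodal components of cut-off fractional Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

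\begin{document}
\maketitle

\begin{abstract}
Let $\man$ be a closed Riemannian manifold of dimension $n\geq 2$, let $(e_i)_i$ be an orthonormal basis of Laplace eigenfunctions with eigenvalues $(\omega_i^2)_i$, and let $(\xi_i)_i$ be independent standard Gaussians. We study the number $N_\lambda$ of connected components of the zero set of
\[
f_\lambda=\sum_{0<\omega_i\leq\lambda}\omega_i^{-s}\xi_ie_i\, .
\]
Rivera proved a law of large numbers for $s<n/2$ and found the order of magnitude of $\E[N_\lambda]$ for $s=n/2$. We find the asymptotics of $N_\lambda$ and of $\E[N_\lambda]$ for all $s\geq n/2$. Put $H=s-\frac n2$. If $H=0$, then $\lambda^{-n}\sqrt{\ln\lambda}\,N_\lambda$ converges in $L^1$ to a universal positive multiple of $\vol(\man)$. If $0<H<\frac{2n}{n+1}$, then, after an explicit normalization which changes form at $H=1$, $N_\lambda$ converges in $L^1$ to a universal multiple of a local time of $f_\infty$ or of $(f_\infty,\nabla f_\infty)$. If $H\geq\frac{2n}{n+1}$, then $N_\lambda$ is almost surely eventually constant. Its mean converges when $H>\frac{2n}{n+1}$, and is equivalent to a multiple of $\ln\lambda$ when $H=\frac{2n}{n+1}$.
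\end{abstract}

\noindent\textsc{MSC2020 subject classification: 60G60, 60G15, 60G22, 60J55, 58J50}

\tableofcontents

\section{Introduction}\label{s.intro}

\subsection{Setting and main results}\label{ss.results}

This article is about the number of \textbf{nodal components}, or connected components of the zero set, of a random sum of Laplace eigenfunctions whose coefficients decay like a power of the frequency. Nazarov and Sodin obtained a law of large numbers for this number, first for random spherical harmonics~\cite{ns09} and then for general Gaussian ensembles with a stationary limit at the scale of the wavelength~\cite{ns16}. In the same framework, the topology and the volume of the components were studied in~\cite{sw19,bw18}, and bounds on Betti numbers were obtained in~\cite{gw17}. When the coefficients decay fast enough, the low frequencies dominate the variance and there is no stationary local limit. Rivera~\cite{riv16,riv18} considered the first exponent at which this happens, and determined the expected number of components up to a bounded factor. Here we prove a law of large numbers at that exponent, and we treat all the larger exponents as well.

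Let $(\man,g)$ be a closed connected Riemannian manifold of dimension $n\geq1$, with distance $d$ and volume measure $dx$. Let $(e_i)_{i\geq0}$ be a real orthonormal basis of $L^2(\man)$ with $\Delta e_i=\omega_i^2e_i$ and $0=\omega_0<\omega_1\leq\cdots$, and let $(\xi_i)_i$ be independent standard Gaussians. The \textbf{cut-off fractional Gaussian field} of exponent $s$ is
\[
f_\lambda=\sum_{0<\omega_i\leq\lambda}\omega_i^{-s}\xi_ie_i\, .
\]
It is the field $f^s_L$ of~\cite{riv18}, with $L=\lambda^2$. Let $N_\lambda$ be the number of its nodal components. Theorem 1.1 of~\cite{riv18} states that $\lambda^{-n}N_\lambda$ converges in $L^1$ to a positive constant if $s<n/2$. Theorem 1.2 of~\cite{riv18} states that $\E[N_\lambda]\asymp\lambda^n/\sqrt{\ln\lambda}$ if $s=n/2$. From now on $s\geq n/2$, and we set
\[
H=s-\frac n2\, ,\qquad H_c=\frac{2n}{n+1}\, .
\]
In dimension one we exclude the value $H=1$ (see Remark~\ref{r.circle}). In the three theorems below, $\nu_{n,s}\in(0,\infty)$ is a constant depending only on $n$ and $s$, and $\lambda\to\infty$.

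\begin{theorem}\label{t.log}
Suppose that $H=0$. Then
\[
\frac{\sqrt{\ln\lambda}}{\lambda^n}N_\lambda\longrightarrow\nu_{n,s}\vol(\man)\quad\text{in }L^1\, .
\]
In particular $\E[N_\lambda]\sim\nu_{n,s}\vol(\man)\lambda^n/\sqrt{\ln\lambda}$.
\end{theorem}

When $H>0$, $f_\lambda$ converges almost surely to a continuous field $f_\infty$, and the convergence holds in $C^1$ if $H>1$ (see Subsection~\ref{ss.bands}). Set
\[
Y(x)=f_\infty(x)\ \text{ if }0<H\leq1\, ,\qquad Y(x)=(f_\infty(x),\nabla f_\infty(x))\ \text{ if }H>1\, .
\]
Let $q(x)>0$ be the density of $Y(x)$ at the origin. Let $\gamma_\eps$ be the uniform probability density on the ball of radius $\eps$ centered at the origin of the space where $Y(x)$ lives, and let $\ell_\eps=\int_\man\gamma_\eps(Y(x))dx$.

\begin{theorem}\label{t.rough}
Suppose that $0<H<H_c$. As $\eps\to0$, $\ell_\eps$ converges in $L^2$ to a random variable $\ell$, the \textbf{local time} of $Y$ at zero, and $\E[\ell]=\int_\man q$. The random variable
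\[
\frac{N_\lambda}{\lambda^{n-H}}\ \text{ if }H<1\, ,\qquad
\frac{(\ln\lambda)^{n/2}N_\lambda}{\lambda^{n-1}}\ \text{ if }H=1\, ,\qquad
\frac{N_\lambda}{\lambda^{2n-(n+1)H}}\ \text{ if }H>1
\]
converges in $L^1$ to $\nu_{n,s}\ell$. If $H\leq1$, then $\ell>0$ almost surely. If $H>1$, then $0<\prob[\ell>0]<1$ and, almost surely on the event $\{\ell=0\}$, $N_\lambda$ is eventually constant.
\end{theorem}

\begin{theorem}\label{t.smooth}
Suppose that $H\geq H_c$. Almost surely, the zero set of $f_\infty$ is a $C^1$ hypersurface with a finite number $N_\infty$ of components, and $N_\lambda=N_\infty$ for all large $\lambda$. If $H>H_c$, then $\E[N_\infty]<\infty$ and $N_\lambda\to N_\infty$ in $L^1$. If $H=H_c$, then $\E[N_\infty]=\infty$ and
\[
\E[N_\lambda]\sim\nu_{n,s}\Big(\int_\man q\Big)\ln\lambda\, .
\]
\end{theorem}

\begin{remark}
On a surface, the transitions occur at $s=1$, $s=2$ and $s=7/3$. The case $s=1$ is the cut-off Gaussian free field. Formulas for $\nu_{n,s}$ are given in \eqref{e.nu} and \eqref{e.nucrit}.
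\end{remark}

\begin{remark}
For $s>n/2$ no universal behavior was expected in~\cite{riv18}, because the variance of $f_\infty$ depends on the geometry of $\man$. Theorem~\ref{t.rough} shows that, for $H<H_c$, the geometry enters only through $\ell$. Local times are known to arise as limits of the number of zeros of a regularized process~\cite{af87}, and of the length of the level curves of a regularized field (see Section 4.6 of~\cite{bll22}). Those are local functionals of the field. We know of no earlier result of this kind for connected components in dimension $n\geq2$.
\end{remark}

\begin{remark}\label{r.circle}
If $n=1$, then $H_c=1$. For the excluded value $H=1$, Rice's formula gives $\E[N_\lambda]\sim2\sqrt{\ln\lambda/\zeta(3)}$. The asymptotics of $\E[N_\lambda]$ are therefore now known for all $n$ and $s$. We prove no limit theorem for $N_\lambda$ itself when $n=H=1$, and we do not claim almost sure convergence when $H<H_c$.
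\end{remark}

\subsection{Proof strategy}\label{ss.strategy}

We count \textbf{nodal domains}, that is, components of $\{f_\lambda\neq0\}$, and we sort them by volume. A small domain can only occur at a place where $f_\lambda$ and $\nabla f_\lambda$ are both of the size of the local fluctuations of the field. At scale $1/\mu$, and up to logarithms, this costs a factor $\mu^{-H}$ for the value. If $H>1$, it costs another factor $\mu^{-n(H-1)}$ for the gradient. Accordingly, we set
\[
\beta=H+n\max(H-1,0)\, ,\qquad a_\lambda=\lambda^{n-\beta}/\theta_\lambda\, .
\]
Here $\theta_\lambda=\sigma_\lambda$ if $H=0$, $\theta_\lambda=\sigma_\lambda^n$ if $H=1$, and $\theta_\lambda=1$ otherwise, where
\[
\sigma_\lambda=\big(2\pi\kappa n^{-H}\ln\lambda\big)^{1/2}\, ,\qquad\kappa=(2\pi)^{-n}|S^{n-1}|\, .
\]
Note that $\beta<n$ if and only if $H<H_c$. Throughout, $c$ and $C$ are positive constants that may depend on $\man$, on $s$ and on the parameters that are held fixed. They never depend on $\lambda$, $\mu$ or the points of $\man$.

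The Morse-theoretic bound used in~\cite{gw17,riv18} also detects the wiggles of large components, so we replace it by the following estimate, proved in Section~\ref{s.upper}.

\begin{theorem}\label{t.upper}
Let $n_\lambda(\mu)$ be the expected number of nodal domains of $f_\lambda$ with volume in $(\mu^{-n},2^n\mu^{-n}]$. There exist $\lambda_0$ and $\mu_0$ such that the following holds for $\lambda\geq\lambda_0$ and $\mu\geq\mu_0$.
\begin{enumerate}
\item If $H<2$ and $\eps>0$, then
\[
n_\lambda(\mu)\leq Ca_\lambda(\mu/\lambda)^{n-\beta-\eps}\ \text{ for }\mu\leq\lambda\, ,\qquad n_\lambda(\mu)\leq Ca_\lambda(\lambda/\mu)^2\ \text{ for }\mu\geq\lambda\, .
\]
\item If $1<H'<2$ and $H'\leq H$, then $n_\lambda(\mu)\leq C\mu^{2n-(n+1)H'}$. Here $\lambda=\infty$ is allowed.
\end{enumerate}
\end{theorem}

Next, we replace the stationary local limit of~\cite{ns16} by an infinite measure. Assume that $H<2$, and let $k=0$ if $H<1$ and $k=1$ if $H\geq1$. For $b=1$, and also for $b=\infty$ if $H>1$, let $G_b$ be the centered $C^1$ Gaussian field on $\R^n$ with covariance
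\[
\frac1{(2\pi)^n}\int_{|\eta|\leq b}E_\eta(y)\overline{E_\eta(y')}\,\frac{d\eta}{|\eta|^{2s}}\, ,\qquad E_\eta(y)=e^{\ii\langle\eta,y\rangle}-1-\ii k\langle\eta,y\rangle\, .
\]
Let $\mm_b$ be the distribution of $P+G_b$, where $P$ is a polynomial of degree at most $k$ whose coefficients are distributed according to the Lebesgue measure. For $F\in C(\R^n)$, let $V(F)\in[0,\infty]$ be the volume of the component of $\{F\neq0\}$ containing $0$, with $V(F)=0$ if $F(0)=0$. For a non-negative $\psi\in C_c((0,\infty))$, put
\[
N_{\lambda,\mu}(\psi)=\sum_D\psi(\mu^n\vol(D))\, ,\qquad m_b(\psi)=\int\frac{\psi(V)}{V}\,d\mm_b\, ,
\]
where $D$ runs over the nodal domains of $f_\lambda$. When $H=0$, we agree that $Y$ has no coordinates, that $q=\gamma_\eps=1$, and that $\ell=\vol(\man)$. Section~\ref{s.limit} contains the proof of the next result.

\begin{theorem}\label{t.limit}
\begin{enumerate}
\item Assume that $0\leq H<H_c$. Then $\ell_\eps$ has a limit $\ell$ in $L^2$, with mean $\int_\man q$. Moreover $m_1(\psi)<\infty$, and $N_{\lambda,\lambda}(\psi)/a_\lambda\to m_1(\psi)\ell$ in $L^1$.
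\item Assume that $H=H_c$. Then $m_\infty(\psi)<\infty$, and $\E[N_{\lambda,\mu}(\psi)]\to m_\infty(\psi)\int_\man q$ as $\mu\to\infty$ and $\lambda/\mu\to\infty$. Here $\lambda=\infty$ is allowed.
\end{enumerate}
\end{theorem}

Weighting each point by the inverse volume of its domain is a standard way to count clusters in percolation, and conditioning the field to be small at a point is the idea behind the lower bound of~\cite{riv18}. The main difficulty is that the volume of a domain is not a local quantity. We overcome it by showing that, under $\mm_b$, an unbounded domain has infinite volume. The last ingredient, established in Section~\ref{s.zeros}, concerns $f_\infty$ alone.

\begin{theorem}\label{t.zeros}
\begin{enumerate}
\item If $0<H<H_c$, then, almost surely, $\ell>0$ if and only if $Y$ has a zero.
\item If $H\geq H_c$, then, almost surely, $Y$ has no zero.
\end{enumerate}
\end{theorem}

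For $H=H_c$, the second item is a statement of polarity in the critical dimension. We prove it by adapting the covering method of Talagrand~\cite{tal95} and of Dalang, Mueller and Xiao~\cite{dmx17} (see~\cite{hlx26} for recent progress) to a field coupled with its own gradient.

\section{Proof of the main results}\label{s.proofs}

In this section we deduce Theorems~\ref{t.log}, \ref{t.rough} and~\ref{t.smooth} from the three theorems of Subsection~\ref{ss.strategy}. We also use Lemmas~\ref{l.nondeg} and~\ref{l.positive} below.

By Lemma~\ref{l.nondeg}, the vector $(f_\lambda(x),\nabla f_\lambda(x))$ is non-degenerate for large $\lambda$. By Bulinskaya's lemma (Lemma 11.2.10 of~\cite{at07}), $0$ is then almost surely a regular value of $f_\lambda$.

Let $h\in C^1(\man)$ have $0$ as a regular value. Form the graph whose vertices are the nodal domains of $h$ and whose edges are its nodal components. This graph is connected and is a homotopy retract of $\man$, so its first Betti number is at most $b_1(\man)$. Hence the number $\tilde N_\lambda$ of nodal domains of $f_\lambda$ satisfies
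\begin{equation}\label{e.graph}
|N_\lambda-\tilde N_\lambda|\leq1+b_1(\man)\, .
\end{equation}
Recall also that every function close enough to $h$ in $C^1$ has a zero set isotopic to that of $h$. Therefore:
\begin{equation}\label{e.stable}
\text{if $H>1$ and $Y$ has no zero, then $N_\lambda=N_\infty<\infty$ for all large $\lambda$.}
\end{equation}

\begin{proof}[Proof of Theorems~\ref{t.log} and~\ref{t.rough}]
Choose $\psi_A\in C_c((0,\infty))$, increasing in $A>1$, with $\one_{[1/A,A]}\leq\psi_A\leq1$. At most $\mu_0^n\vol(\man)$ domains have volume larger than $\mu_0^{-n}$. For the others, we sum the first item of Theorem~\ref{t.upper} over $\mu\in2^\Z\lambda$, with $\eps=(n-\beta)/2$. This gives, with constants independent of $A$,
\[
\E[\tilde N_\lambda]\leq Ca_\lambda\, ,\qquad\E\big|\tilde N_\lambda-N_{\lambda,\lambda}(\psi_A)\big|\leq C+CA^{-c}a_\lambda\, .
\]
Since $\E[\ell]>0$, the first inequality and Theorem~\ref{t.limit} show that $m_1(\psi_A)$ is bounded in $A$. It therefore increases to a finite limit $\int V^{-1}d\mm_1$, which is positive by Lemma~\ref{l.positive}. Since $a_\lambda\to\infty$, the second inequality, Theorem~\ref{t.limit} and \eqref{e.graph} give
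\begin{equation}\label{e.nu}
\frac{N_\lambda}{a_\lambda}\longrightarrow\ell\int\frac{d\mm_1(F)}{V(F)}\quad\text{in }L^1\, .
\end{equation}
This is the announced convergence, once the constant factor in $\theta_\lambda$ is absorbed into $\nu_{n,s}$.

If $0<H\leq1$, then $Y=f_\infty$ is continuous with zero average, so it has a zero. Thus $\ell>0$ almost surely, by Theorem~\ref{t.zeros}.

Let $H>1$. By Theorem~\ref{t.zeros} and \eqref{e.stable}, $N_\lambda$ is eventually constant on $\{\ell=0\}$. We have $\prob[\ell>0]>0$ because $\E[\ell]>0$. Finally, the Cameron--Martin space of $f_\infty$ contains every smooth function with zero average. Its support in $C^1(\man)$ thus contains a function having $0$ as a regular value, and $\prob[\ell=0]>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.smooth}]
The almost sure statement follows from Theorem~\ref{t.zeros} and \eqref{e.stable}.

Let $H>H_c$, and pick $H'\leq H$ with $H_c<H'<2$. By the second item of Theorem~\ref{t.upper}, the expected number of domains of volume at most $\mu^{-n}$ is $O(\mu^{-c})$, uniformly in $\lambda\geq\lambda_0$. There are at most $\mu^n\vol(\man)$ other domains. So $(N_\lambda)_{\lambda\geq\lambda_0}$ is uniformly integrable, and it converges in $L^1$.

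Let $H=H_c$, so that $1<H<2$, $\beta=n$ and $a_\lambda=1$. Take $\psi$ with $\int_0^\infty\psi(v)dv/v=n$. Then $\int_0^\infty\psi(\mu^nv)d\mu/\mu=1$ for each $v>0$, so
\[
\E[\tilde N_\lambda]=\int_0^\infty\E[N_{\lambda,\mu}(\psi)]\,\frac{d\mu}\mu\, .
\]
The function $\mu\mapsto\E[N_{\lambda,\mu}(\psi)]$ vanishes for small $\mu$. By Theorem~\ref{t.upper}, it is uniformly bounded, and it is $O((\lambda/\mu)^2)$ for $\mu\geq\lambda$. By Theorem~\ref{t.limit}, it is uniformly close to $m_\infty(\psi)\int q$ on $[T,\lambda/T]$ when $T$ is large. Hence $\E[\tilde N_\lambda]/\ln\lambda\to m_\infty(\psi)\int q$.

The map $F\mapsto t^HF(\cdot/t)$ preserves the law of $G_\infty$, has Jacobian $t^\beta=t^n$ on affine functions, and multiplies $V$ by $t^n$. The image of $\mm_\infty$ under $V$, which is locally finite on $(0,\infty)$, is therefore a multiple of the Lebesgue measure there. Thus
\begin{equation}\label{e.nucrit}
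\nu_{n,s}:=m_\infty(\psi)=n\,\mm_\infty[0<V\leq1]\, ,
\end{equation}
and this is positive by Lemma~\ref{l.positive}. For $\lambda=\infty$, the same integral diverges, so $\E[N_\infty]=\infty$.
\end{proof}

\section{Local structure of the field}\label{s.local}

This section collects the Gaussian estimates used in the rest of the article. We identify each tangent space isometrically with $\R^n$, in a measurable way. All estimates are uniform in this choice. For a function $h$ on $\man$, we write
\[
h^{x,\mu}(y)=\mu^Hh(\exp_x(y/\mu))\, ,\qquad y\in\R^n\, .
\]
For a function $F$ on $\R^n$ and $r\in\{0,1\}$, let $J_rF$ be the Taylor polynomial of $F$ of degree $r$ at $0$, identified with its vector of coefficients, and let $R_rF=F-J_rF$. We write $\|F\|_{l,\rho}$ for the $C^l$ norm of $F$ on the closed ball $\overline B(0,\rho)$.

\subsection{Frequency bands}\label{ss.bands}

Put $f_{\mu,\lambda}=f_\lambda-f_\mu$, $g_0=f_1$, and $g_j=f_{2^{j-1},2^j}$ for $j\geq1$. The fields $g_j$ are independent. A \textbf{piece} of $g_j$ is the sum of some of its terms $\omega_i^{-s}\xi_ie_i$. For $0<a<b<\infty$, let $G_{a,b}$ be the stationary Gaussian field on $\R^n$ with spectral measure $(2\pi)^{-n}|\eta|^{-2s}\one[a<|\eta|\leq b]d\eta$.

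Our only spectral input is the expansion of the heat kernel $\Pi_t(x,x')=\sum_ie^{-t\omega_i^2}e_i(x)e_i(x')$ (Theorem 2.30 of~\cite{bgv}). For each $l$, and for $M$ large enough, we have in $C^l(\man\times\man)$, as $t\to0$,
\begin{equation}\label{e.heat}
\Pi_t(x,x')=(4\pi t)^{-n/2}e^{-d(x,x')^2/4t}\sum_{m\leq M}t^mu_m(x,x')+O(t)\, .
\end{equation}
The $u_m$ are smooth functions supported near the diagonal, and $u_0(x,x)=1$.

\begin{lemma}\label{l.band}
Let $l\in\N$ and $p\geq1$. For each $j\geq0$, each piece $g$ of $g_j$, each $x\in\man$ and each $\rho\geq1$,
\[
\E\Big[\sup_{B(x,\rho2^{-j})}|\nabla^lg|^p\Big]^{1/p}\leq C_{l,p}\,\rho^{n/p}2^{j(l-H)}\, .
\]
\end{lemma}

\begin{proof}
We may assume that $j$ is large. By \eqref{e.heat}, $\sum_ie^{-t\omega_i^2}|\nabla^le_i(x)|^2\leq Ct^{-n/2-l}$. Taking $t=4^{-j}$, we get $\E|\nabla^lg(x)|^2\leq C4^{j(l-H)}$ for every $l$. The Sobolev inequality on a ball of radius $2^{-j}$ then gives the case $\rho=1$, $p=2$. All the moments of a seminorm of a Gaussian vector are comparable, which gives every $p$. Finally, $B(x,\rho2^{-j})$ is covered by $C\rho^n$ balls of radius $2^{-j}$.
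\end{proof}

Taking $\rho\asymp2^j$ and $p$ large, we see that the series defining $f_\infty$ converges in $L^p(\Omega;C^l(\man))$ for $l<H$. By the It\^o--Nisio theorem, it also converges almost surely.

Lemma~\ref{l.band} also controls Taylor remainders. Fix $r,l\in\{0,1\}$, $\rho\geq1$, $p\geq1$ and $\eps>0$. Let $g$ be a piece of $g_j$, let $\mu\geq1$, and put $t=2^j/\mu$. Then
\begin{equation}\label{e.rem}
\E\big[\|R_rg^{x,\mu}\|_{l,\rho}^p\big]^{1/p}\leq
\begin{cases}
Ct^{r+1-H}&\text{if }t\leq1\, ,\\
Ct^{\max(r,l)-H+\eps}&\text{if }t\geq1\, .
\end{cases}
\end{equation}
The first bound follows from Taylor's inequality. For the second, bound $g^{x,\mu}$ and $J_rg^{x,\mu}$ separately, using Lemma~\ref{l.band} with a large exponent. Since $2^{-jH}\leq2^{-jH'}$ for $H'\leq H$, the bounds \eqref{e.rem} remain true if $H$ is replaced by $H'$ both in the exponents and in the definition of $g^{x,\mu}$.

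\begin{lemma}\label{l.weyl}
Fix $0<a<b<\infty$. Let $\mu\to\infty$, and let $x,x'$ depend on $\mu$ in such a way that $\mu d(x,x')\to\infty$. Then $(f_{a\mu,b\mu}^{x,\mu},f_{a\mu,b\mu}^{x',\mu})$ converges in law, in $C^\infty_{loc}$, to a pair of independent copies of $G_{a,b}$.
\end{lemma}

\begin{proof}
Tightness follows from Lemma~\ref{l.band}. Consider a finite linear combination
\[
\Gamma(h)=\sum_mc_mh(\exp_x(y_m/\mu))+\sum_mc'_mh(\exp_{x'}(y'_m/\mu))\, ,
\]
and the positive measure $\tau_\mu=\mu^{-n}\sum_i\Gamma(e_i)^2\delta_{\omega_i^2/\mu^2}$. Its Laplace transform at $t>0$ is $\mu^{-n}(\Gamma\otimes\Gamma)\Pi_{t/\mu^2}$. By \eqref{e.heat}, this converges to the Laplace transform of the image $\tau$, under $\eta\mapsto|\eta|^2$, of the measure
\[
(2\pi)^{-n}\Big(\Big|\sum_mc_me^{\ii\langle\eta,y_m\rangle}\Big|^2+\Big|\sum_mc'_me^{\ii\langle\eta,y'_m\rangle}\Big|^2\Big)d\eta\, .
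\]
By the continuity theorem for Laplace transforms, $\tau_\mu\to\tau$ vaguely. Since $\tau$ has no atoms,
\[
\E\big[(\mu^H\Gamma(f_{a\mu,b\mu}))^2\big]=\int_{(a^2,b^2]}u^{-s}d\tau_\mu(u)\longrightarrow\int_{(a^2,b^2]}u^{-s}d\tau(u)\, .
\]
This identifies the limit.
\end{proof}

\subsection{Covariance computations}\label{ss.cov}

\begin{lemma}\label{l.nondeg}
There exist $j_0$ and $c>0$ such that, if $j\geq j_0$ and $2^jd(x,x')\geq1$, the covariance matrix of $(J_1g_j^{x,2^j},J_1g_j^{x',2^j})$ is at least $c\,\mathrm{Id}$. The same bound holds for $J_1g_j^{x,2^j}$ alone, for all $j\geq j_0$ and all $x$.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence with $j\to\infty$ along which the smallest eigenvalue tends to $0$ and $2^jd(x,x')$ has a limit in $[1,\infty]$. We apply Lemma~\ref{l.weyl}. If the limit is infinite, the two jets converge to independent copies of $J_1G_{1/2,1}$. If it is finite, then, along a subsequence and up to an orthogonal change of frame, they converge to the $1$-jets of $G_{1/2,1}$ at $0$ and at some $y\neq0$. In both cases the limit is non-degenerate. Indeed, if $A$ and $A'$ are affine and not both zero, then $A(\eta)+A'(\eta)e^{\ii\langle\eta,y\rangle}$ cannot vanish on an open set. This is a contradiction. For the last assertion, take $x'$ at distance at least $\mathrm{diam}(\man)/2$ from $x$.
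\end{proof}

Define the normalized jet
\[
X_\lambda(x)=\begin{cases}
f_\lambda(x)/\sigma_\lambda&\text{if }H=0\, ,\\
f_\lambda(x)&\text{if }0<H<1\, ,\\
(f_\lambda(x),\nabla f_\lambda(x)/\sigma_\lambda)&\text{if }H=1\, ,\\
(f_\lambda(x),\nabla f_\lambda(x))&\text{if }H>1\, .
\end{cases}
\]
For $H<2$ we then have
\begin{equation}\label{e.Lambda}
J_kf_\lambda^{x,\mu}=\Lambda X_\lambda(x)\, ,\qquad\det\Lambda=\mu^\beta\theta_\lambda\, ,
\end{equation}
where $\Lambda$ is a diagonal matrix whose diagonal entries tend to infinity as $\lambda,\mu\to\infty$. For $H>0$, let $Y_\mu$ be defined like $Y$, with $f_{\mu,\infty}$ in place of $f_\infty$.

\begin{lemma}\label{l.density}
There exists $\lambda_0$ such that the following holds for $\lambda\geq\lambda_0$ and $d=d(x,x')>0$.
\begin{enumerate}
\item The density of $X_\lambda(x)$ is at most $C$ (also for $\lambda=\infty$ if $H>1$). If $H<2$, the density of $J_1f_\lambda^{x,\lambda}$ is at most $C\lambda^{-\beta}/\theta_\lambda$.
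\item The density of $(X_\lambda(x),X_\lambda(x'))$ is at most $C\theta_\lambda d^{-\beta}$ if $d\geq2/\lambda$, and at most $Cd^{-\beta}$ if $d\geq\lambda^{-1/2}$.
\item Let $H>0$ and $\mu=2^m\geq\lambda_0$. The density of $(Y(x),Y(x'))$ is at most $Cd^{-\beta}$. That of $(Y_\mu(x),Y_\mu(x'))$ is at most $C\mu^{2\beta}\max(1,(\mu d)^{-\beta})$. The density of $Y_\mu(x)$ is at least $c(K)\mu^\beta$ at every point whose first coordinate is bounded by $K\mu^{-H}$ and whose other coordinates, if any, are bounded by $K\mu^{1-H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a part of the series which contains the bands $g_j$ for $j\in I$, where $I\subset[j_0,\infty)$. By independence and Lemma~\ref{l.nondeg},
\[
\cov(h(x),\nabla h(x))\geq c\,\mathrm{diag}\Big(\sum_{j\in I}4^{-jH},\ \sum_{j\in I}4^{j(1-H)}\mathrm{Id}_n\Big)\, .
\]
If the sums are restricted to those $j$ with $2^jd\geq1$, the same matrix bounds from below the covariance of $(h(x'),\nabla h(x'))$ conditioned on $(h(x),\nabla h(x))$. We write each two-point density as a one-point density times a conditional density.

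For the first item, use all the $j$ with $j_0\leq j\leq\log_2\lambda$. For the second, if $d\geq2/\lambda$, one of these $j$ satisfies $1\leq2^jd\leq C$, and it bounds the conditional density by $C\theta_\lambda d^{-\beta}$. If $d\geq\lambda^{-1/2}$, at least $c\ln\lambda$ of them satisfy $2^jd\geq1$, which removes the factor $\theta_\lambda$. For the upper bounds of the third item, use the smallest available $j$ in each factor. For the lower bound, note that the covariance of $Y_\mu(x)$, with its coordinates multiplied by $\mu^H$ and $\mu^{H-1}$ respectively, lies between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$, by the above and Lemma~\ref{l.band}.
\end{proof}

\subsection{The limit fields}\label{ss.fields}

Assume that $H<2$. By scaling, the field $G_{t/2,t}$ satisfies the bounds \eqref{e.rem}. Since $H<k+1$, it follows that $R_kG_{a,1}$ converges in $C^1_{loc}$, with all moments, as $a\to0$. If $H>1$, so does $R_1G_{a,1/a}$. The limits are the fields $G_1$ and $G_\infty$ of Subsection~\ref{ss.strategy}. The gradient of $R_kG_{a,b}$ differs from a stationary field by a constant vector. Hence, for fixed $\rho$, the oscillation $\osc_{B(y,\rho)}\nabla G_b$ has finite moments and its law does not depend on $y$.

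\begin{lemma}\label{l.positive}
We have $\mm_b[0<V<\infty]>0$.
\end{lemma}

\begin{proof}
The function $y\mapsto\int_{1/2<|\eta|\leq1}E_\eta(y)d\eta=\int_{1/2<|\eta|\leq1}(\cos\langle\eta,y\rangle-1)d\eta$ belongs to the Cameron--Martin space of $G_b$ and is negative on the unit sphere. So, with positive probability, $G_b<-c$ on that sphere. Since $G_b(0)=0$, on this event $0<V(P+G_b)<\infty$ for every small $P$ with $P(0)>0$.
\end{proof}

We consider the following two regimes.
\begin{itemize}
\item[(A)] $H<H_c$, $\mu=\lambda\to\infty$, and $b=1$.
\item[(B)] $H=H_c$, $\mu\to\infty$, $\lambda/\mu\to\infty$ (possibly $\lambda=\infty$), and $b=\infty$.
\end{itemize}
Let $X(x)=Y(x)$ if $H\notin\{0,1\}$. If $H=0$ or $H=1$, let $X(x)$ be $Y(x)$ completed with $1$ or $n$ further coordinates, respectively. These are centered Gaussians of variance $1/(2\pi)$, independent of each other, of $f_\infty$, and from point to point. Their density at $0$ equals $1$. Thus $X(x)$ has density $q(x)$ at the origin, and the pairs $(X(x),X(x'))$ and $(Y(x),Y(x'))$ have the same density $q(x,x')$ at the origin.

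\begin{lemma}\label{l.joint}
Fix $x\neq x'$. In each regime,
\[
\big(X_\lambda(x),X_\lambda(x'),Y(x'),R_kf_\lambda^{x,\mu},R_kf_\lambda^{x',\mu}\big)\longrightarrow\big(X(x),X(x'),Y(x'),G_b,G_b'\big)
\]
in law, with the $C^1_{loc}$ topology on the last two entries. Here $G_b$ and $G'_b$ are independent copies, independent of the other entries. The convergence still holds if we condition $X_\lambda(x)$, or $(X_\lambda(x),X_\lambda(x'))$, to equal a deterministic vector tending to $0$. The limit is then conditioned on $X(x)=0$, or on $X(x)=X(x')=0$.
\end{lemma}

\begin{proof}
We start with the first three entries. If $H\notin\{0,1\}$, then $X_\lambda(x)\to Y(x)$ in $L^2$. If $H\in\{0,1\}$, Lemma~\ref{l.weyl} shows that the covariance of $(\nabla^Hg_j(x),\nabla^Hg_j(x'))$ tends to $\kappa n^{-H}\ln2\cdot\mathrm{Id}$ as $j\to\infty$. Summing over $j$, the covariance of $(\nabla^Hf_\lambda(x),\nabla^Hf_\lambda(x'))/\sigma_\lambda$ tends to $\mathrm{Id}/(2\pi)$. For $H=1$, the covariance between a value and a gradient is $O(\sum_j2^{-j})$ by Lemma~\ref{l.band}, so it vanishes in the limit after division by $\sigma_\lambda$. Hence the first three entries converge.

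Fix $T>1$. Let $f^\sharp=f_{\mu/T,\mu}$ in regime (A) and $f^\sharp=f_{\mu/T,T\mu}$ in regime (B). By Lemma~\ref{l.band}, the contribution of $f^\sharp$ to the first three entries tends to $0$ in $L^2$, and what remains of them is independent of $f^\sharp$. By \eqref{e.rem}, the contribution of $f_\lambda-f^\sharp$ to the last two entries has expected norm $\|\cdot\|_{1,\rho}$ at most $CT^{-c}$. Applying Lemma~\ref{l.weyl} to $f^\sharp$ and letting $T\to\infty$ proves the joint convergence.

Let $U$ be the whole family, with the two fields restricted to a ball, and let $Z$ be the conditioning vector. The law of $U$ given $Z=z$ is that of $U-\E[UZ^{\mathsf T}]\cov(Z)^{-1}(Z-z)$. For centered Gaussian vectors, convergence in law implies that $\E[UZ^{\mathsf T}]$ and $\cov(Z)$ converge in norm. The limit of $\cov(Z)$ is invertible by Lemma~\ref{l.density}. The last assertion follows.
\end{proof}

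\section{The upper bound at each scale}\label{s.upper}

We now prove Theorem~\ref{t.upper}, by combining a deterministic lemma with a Gaussian inequality. We write $D_x(h)$ for the nodal domain of $h$ containing $x$, which is empty if $h(x)=0$.

\subsection{Two lemmas}

\begin{lemma}\label{l.small}
For each $v>0$ there exist $\rho$, $C$ and $\mu_0$ with the following property. Let $h\in C^1(\man)$ and $\mu\geq\mu_0$, and assume that $0<\mu^n\vol(D_x(h))\leq v$. Then $F=h^{x,\mu}$ satisfies
\[
|J_rF|\leq C\|R_rF\|_{r,\rho}\qquad\text{for }r=0\text{ and }r=1\, .
\]
\end{lemma}

\begin{proof}
Choose $\rho$ so that, for each unit vector $e$, the sector $\{|y|<\rho,\ \langle y,e\rangle>|y|/2\}$ has volume larger than $2v$. Choose $\mu_0$ so that $y\mapsto\exp_x(y/\mu)$ is injective on $B(0,\rho)$, with Jacobian at least $\mu^{-n}/2$. We may assume that $F(0)>0$. Then $F$ cannot be positive on such a sector.

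Put $W=\|R_rF\|_{r,\rho}$. If $r=0$, then $F\geq F(0)-W$ on $B(0,\rho)$, so $F(0)\leq W$. If $r=1$, then $F(y)\geq F(0)+\langle\nabla F(0),y\rangle-W|y|$ on $B(0,\rho)$. The sector directed by $\nabla F(0)$ shows that $|\nabla F(0)|\leq2W$. Hence $F\geq F(0)-3\rho W$ on $B(0,\rho)$, and $F(0)\leq3\rho W$.
\end{proof}

\begin{lemma}\label{l.gauss}
Let $(J,U)$ be a centered Gaussian pair, where $J\in\R^m$ has a density $\mathsf p$ and $U$ takes values in a separable Banach space. Let $w=\E\|U\|$. Then, for $A\geq0$,
\[
\prob\big[A\leq|J|\leq\|U\|\big]\leq C_m\,\mathsf p(0)\,w^m\min(1,w/A)\, .
\]
\end{lemma}

\begin{proof}
Let $Z=\cov(J)^{-1/2}J$. Write $U=U'+\sum_iZ_iu_i$, where $u_i=\E[Z_iU]$ and $U'$ is independent of $J$. By Jensen's inequality and the comparison of Gaussian moments, $\|u_i\|\leq Cw$ and $\E\|U'\|^{m+1}\leq Cw^{m+1}$. So, for $a\in\R^m$ and $z=\cov(J)^{-1/2}a$,
\[
\mathsf p(a)\,\E\big[\|U\|^{m+1}\,\big|\,J=a\big]\leq C\mathsf p(0)e^{-|z|^2/2}(1+|z|)^{m+1}w^{m+1}\leq C\mathsf p(0)w^{m+1}\, .
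\]
By Markov's inequality, $\mathsf p(a)\prob[\|U\|\geq|a|\mid J=a]\leq C\mathsf p(0)\min(1,(w/|a|)^{m+1})$. It remains to integrate over $|a|\geq A$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.upper}}

Let $F=f_\lambda^{x,\mu}$. Each domain counted by $n_\lambda(\mu)$ has volume at least $\mu^{-n}$, and Lemma~\ref{l.small} applies at each of its points, with $v=2^n$. So, for either value of $r$,
\begin{equation}\label{e.count}
n_\lambda(\mu)\leq\mu^n\int_\man\prob\big[|J_rF|\leq C\|R_rF\|_{r,\rho}\big]dx\, .
\end{equation}
We estimate this probability by Lemma~\ref{l.gauss} with $A=0$.

Assume that $H<2$ and $\mu\leq\lambda$, and take $r=k$. Since $k\leq H<k+1$, summing \eqref{e.rem} over the bands gives $\E\|R_kF\|_{k,\rho}\leq C(\lambda/\mu)^{\eps/(n+1)}$. By \eqref{e.Lambda} and Lemma~\ref{l.density}, the density of $J_kF$ is at most $C\mu^{-\beta}/\theta_\lambda$. Hence $n_\lambda(\mu)\leq C\mu^{n-\beta}\theta_\lambda^{-1}(\lambda/\mu)^\eps$, which is the first bound.

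Assume that $H<2$ and $t=\lambda/\mu\leq1$, and take $r=1$. By \eqref{e.rem}, $\E\|R_1F\|_{1,\rho}\leq Ct^{2-H}$. We have $J_1F=\mathrm{diag}(t^{-H},t^{1-H}\mathrm{Id}_n)J_1f_\lambda^{x,\lambda}$, so by Lemma~\ref{l.density} the density of $J_1F$ is at most $Ct^{(n+1)H-n}\lambda^{-\beta}/\theta_\lambda$. The probability in \eqref{e.count} is thus at most $Ct^{n+2}\lambda^{-\beta}/\theta_\lambda$. Multiplying by $\mu^n=\lambda^nt^{-n}$ gives the second bound.

For the second item, take $r=1$ and normalize $F$ with $H'$ instead of $H$. This does not change the event in \eqref{e.count}. Since $1<H'<2$, \eqref{e.rem} gives $\E\|R_1F\|_{1,\rho}\leq C$ for all $\lambda\leq\infty$. By Lemma~\ref{l.density}, the density of $J_1F$ is at most $C\mu^{n-(n+1)H'}$. The result follows. \qed

\section{The limit at a given scale}\label{s.limit}

This section is devoted to Theorem~\ref{t.limit}. We first show that the volume of a nodal domain passes to the local limit, and then we compute two moments.

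\subsection{Continuity of the volume}

Let $F\in C(\R^n)$. For $u<F(0)$, let $D(u)$ be the component of $\{F>u\}$ containing $0$, and let $v(u)\in(0,\infty]$ be its volume. The function $v$ is non-increasing.

\begin{definition}
A function $F$ with $F(0)>0$ is \textbf{stable} if $v$ is continuous at $0$, as a map into $[0,\infty]$, and if either $v(0)=\infty$ or $D(u)$ is bounded for some $u<0$. A function $F$ with $F(0)<0$ is stable if $-F$ is stable.
\end{definition}

\begin{lemma}\label{l.cont}
Let $h_m\in C(\man)$ and $\mu_m\to\infty$. If $h_m^{x,\mu_m}$ converges locally uniformly to a stable function $F$, then $\mu_m^n\vol(D_x(h_m))\to V(F)$.
\end{lemma}

\begin{proof}
Say $F(0)>0$, and put $\Theta_m(y)=\exp_x(y/\mu_m)$. On a fixed ball and for large $m$, $\Theta_m$ is an embedding with Jacobian $(1+o(1))\mu_m^{-n}$. Each compact subset of $D(0)$ lies in a connected compact subset of $D(0)$ containing $0$. Its image under $\Theta_m$ is thus contained in $D_x(h_m)$ for large $m$. This shows that the lower limit is at least $v(0)=V(F)$.

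Suppose that $v(0)<\infty$, and let $u<0$ be so close to $0$ that $D(u)$ is bounded. Since $F=u$ on $\partial D(u)$, the function $h_m$ is negative on the boundary of $\Theta_m(D(u))$ for large $m$. Hence $D_x(h_m)\subset\Theta_m(D(u))$, and the upper limit is at most $v(u)$. Let $u\uparrow0$.
\end{proof}

\begin{lemma}\label{l.stable}
For Lebesgue almost every $P$, the function $P+G_b$ is almost surely stable.
\end{lemma}

\begin{proof}
Recall that the oscillation of $\nabla G_b$ on a ball of fixed radius has finite moments, and that its law does not depend on the center. By the Borel--Cantelli lemma, applied to balls centered on $\Z^n$, there is almost surely $K<\infty$ such that, for every $P$, the function $F=P+G_b$ satisfies
\[
\osc_{B(y,1)}\nabla F\leq K(1+|y|)^{1/n}\qquad\text{for all }y\in\R^n\, .
\]
Let $u'<u<F(0)$, and suppose that $D(u)$ is unbounded. Being connected, it contains points $y_j$ with $|y_j|=3j$, for all $j\geq1$. For $|w|<1$ we have
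\[
F(y_j+w)>u+\langle\nabla F(y_j),w\rangle-K(1+3j)^{1/n}|w|\, .
\]
So $D(u')$ contains a half-ball centered at $y_j$, of radius $\min\big(1,(u-u')K^{-1}(1+3j)^{-1/n}\big)$. These half-balls are disjoint and the sum of their volumes diverges. Thus $v(u')=\infty$.

In other words, if $v(u')<\infty$, then $D(u)$ is bounded for every $u>u'$. It follows that $F-u$ is stable whenever $u<F(0)$ is a continuity point of $v$. Since $v$ is monotone, and since the same argument applies to $-F$, the function $F-u$ is stable for all but countably many $u\in\R$. We conclude by Fubini's theorem, integrating first over the constant term of $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.limit}}

We work in regime (A) or (B). Let $\phi(v)=\psi(v)/v$, which is continuous on $[0,\infty]$, and let $V_x=\mu^n\vol(D_x(f_\lambda))$. Then $N_{\lambda,\mu}(\psi)=\mu^n\int_\man\phi(V_x)dx$. The quantity to be studied, namely $N_{\lambda,\lambda}(\psi)/a_\lambda$ in regime (A) and $N_{\lambda,\mu}(\psi)$ in regime (B), is therefore
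\[
S=\det\Lambda\int_\man\phi(V_x)dx\, .
\]
For $A>0$, put
\[
s_A(x)=\det\Lambda\cdot\phi(V_x)\one\big[|J_kf_\lambda^{x,\mu}|\leq A\big]\, ,\qquad S_A=\int_\man s_A\, ,\qquad m^A=\int_{|P|\leq A}\E[\phi(V(P+G_b))]dP\, .
\]
As $A\to\infty$, $m^A$ increases to $m_b(\psi)$.

\paragraph{Truncation.} In both regimes, \eqref{e.rem} gives $\E\|R_kf_\lambda^{x,\mu}\|_{k,\rho}\leq C$, and the density of $J_kf_\lambda^{x,\mu}$ is at most $C/\det\Lambda$. By Lemmas~\ref{l.small} and~\ref{l.gauss}, with $C$ independent of $A$,
\begin{equation}\label{e.trunc}
\E[S]\leq C\, ,\qquad\E|S-S_A|\leq C/A\, .
\end{equation}

\paragraph{First moment.} Let $\mathsf p_x$ be the density of $X_\lambda(x)$. By \eqref{e.Lambda},
\begin{equation}\label{e.first}
\E[s_A(x)]=\int_{|P|\leq A}\mathsf p_x(\Lambda^{-1}P)\,\E\big[\phi(V_x)\,\big|\,X_\lambda(x)=\Lambda^{-1}P\big]dP\, .
\end{equation}
The integrand is bounded, by Lemma~\ref{l.density}. Since $\Lambda^{-1}P\to0$, Lemma~\ref{l.joint} shows that $\mathsf p_x(\Lambda^{-1}P)\to q(x)$, and that $f_\lambda^{x,\mu}$ converges to $P+G_b$ under the conditional law. Note that $V_x$ is a function of $f_\lambda^{x,\mu}$, because $\exp_x$ is onto. By Lemmas~\ref{l.cont} and~\ref{l.stable} and the Skorokhod representation theorem, for almost every $P$ the conditional law of $V_x$ converges to the law of $V(P+G_b)$. By dominated convergence,
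\[
\E[S_A]\longrightarrow m^A\int_\man q\, .
\]
Together with \eqref{e.trunc}, this shows that $m_b(\psi)<\infty$ and that $\E[S]\to m_b(\psi)\int q$. The second item is proved. From now on we are in regime (A), so $\beta<n$.

\paragraph{The local time.} By Lemma~\ref{l.density}, the density of $(Y(x),Y(x'))$ is bounded by the integrable function $Cd(x,x')^{-\beta}$. By dominated convergence,
\[
\E[\ell_\eps\ell_{\eps'}]\longrightarrow I:=\iint q(x,x')\,dx\,dx'<\infty\qquad\text{as }\eps,\eps'\to0\, .
\]
So $(\ell_\eps)$ is Cauchy in $L^2$. Its limit $\ell$ satisfies $\E[\ell^2]=I$, and $\E[\ell]=\lim\E[\ell_\eps]=\int q$.

\paragraph{Second moment.} Fix $x\neq x'$, and write $\E[s_A(x)s_A(x')]$ as in \eqref{e.first}, conditioning now on both $X_\lambda(x)$ and $X_\lambda(x')$. The two limit fields in Lemma~\ref{l.joint} are independent, so the same argument gives
\[
\E[s_A(x)s_A(x')]\longrightarrow(m^A)^2q(x,x')\, .
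\]
Let $d=d(x,x')$. By Lemma~\ref{l.density}, the left-hand side is at most $Cd^{-\beta}$ if $d\geq\lambda^{-1/2}$, and at most $C\theta_\lambda d^{-\beta}$ if $d\geq2/\lambda$. It is always at most $C\det\Lambda\cdot\E[s_A(x)]\leq C\lambda^\beta\theta_\lambda$. The pairs with $d<\lambda^{-1/2}$ therefore contribute
\[
O\big(\theta_\lambda\lambda^{-(n-\beta)/2}+\theta_\lambda\lambda^{\beta-n}\big)=o(1)
\]
to $\E[S_A^2]$. Dominated convergence applies to the other pairs, and $\E[S_A^2]\to(m^A)^2I$.

\paragraph{Identification of the limit.} Fix $\eps>0$. We insert the bounded factor $\gamma_\eps(Y(x'))$ in \eqref{e.first}. It is almost surely continuous for the limit law, so Lemma~\ref{l.joint} gives
\[
\E[S_A\ell_\eps]\longrightarrow m^AI_\eps\, ,\qquad I_\eps=\iint q(x)\,\E\big[\gamma_\eps(Y(x'))\,\big|\,Y(x)=0\big]dx\,dx'\, .
\]
The last integrand is an average of the density of $(Y(x),Y(x'))$ near the origin. Hence $I_\eps\to I$ as $\eps\to0$, by dominated convergence. We have obtained
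\[
\lim_{\lambda\to\infty}\E\big[(S_A-m^A\ell_\eps)^2\big]=(m^A)^2\big(I-2I_\eps+\E[\ell_\eps^2]\big)\, ,
\]
and the right-hand side tends to $0$ with $\eps$. Thus $S_A\to m^A\ell$ in $L^2$. Letting $A\to\infty$ and using \eqref{e.trunc}, we get $S\to m_1(\psi)\ell$ in $L^1$. \qed

\section{The zeros of the field $Y$}\label{s.zeros}

It remains to prove Theorem~\ref{t.zeros}. Each item has its own subsection.

\subsection{Positivity of the local time}

Assume that $0<H<H_c$. If $Y$ has no zero, then $\ell_\eps=0$ for small $\eps$, so $\ell=0$. For the converse, we need a bound that holds at all points simultaneously. Put
\[
M_j(x)=\sum_{l=0}^22^{j(H-l)}\sup_{B(x,2^{-j})}|\nabla^lg_j|\, .
\]

\begin{lemma}\label{l.slow}
Almost surely, there exists $K_0<\infty$ such that $\sum_{j=0}^mM_j(x)\leq K_0(m+1)$ for all $m\geq0$ and all $x\in\man$.
\end{lemma}

\begin{proof}
Define $M_j^*(x)$ like $M_j(x)$, with twice the radius. For fixed $x$, these variables are independent. By Lemma~\ref{l.band} and Fernique's theorem, $\E[e^{M_j^*(x)}]\leq C$. So $\prob[\sum_{j\leq m}M_j^*(x)>K(m+1)]\leq(Ce^{-K})^{m+1}$. Take $K$ large, take a union bound over a $2^{-m}$-net with $O(2^{nm})$ points, and apply the Borel--Cantelli lemma. To conclude, note that $M_j(x)\leq M_j^*(z)$ if $d(x,z)\leq2^{-m}$ and $j\leq m$.
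\end{proof}

Let $\mu=2^m$ and $\pi_m=\prob[\ell>0\mid f_\mu]$. By L\'evy's zero--one law, $\pi_m\to\one[\ell>0]$ almost surely. It thus suffices to show that $\limsup_m\pi_m>0$ almost surely on the event that $Y$ has a zero.

Condition on $f_\mu$. Let $\varphi$ be a bounded probability density on $\man$ such that, $\varphi\,dx$-almost everywhere,
\begin{equation}\label{e.good}
|f_\mu|\leq K\mu^{-H}\, ,\qquad\text{and }\ |\nabla f_\mu|\leq K\mu^{1-H}\ \text{ if }H>1\, .
\end{equation}
Set
\[
\mathcal E(\varphi)=\iint\varphi(x)\varphi(x')\max\big(1,(\mu d(x,x'))^{-\beta}\big)dx\,dx'\, ,
\]
and let $Z_\eps=\int\varphi\,\gamma_\eps(Y)dx\leq\|\varphi\|_\infty\ell_\eps$. The field $Y_\mu$ is independent of $f_\mu$. By the third item of Lemma~\ref{l.density}, the conditional mean of $Z_\eps$ is at least $c(K)\mu^\beta$ for small $\eps$, and its conditional second moment is at most $C\mu^{2\beta}\mathcal E(\varphi)$. We apply the Paley--Zygmund inequality along a fixed sequence $\eps\to0$ for which $\ell_\eps\to\ell$ almost surely. This yields
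\begin{equation}\label{e.pz}
\pi_m\geq c(K)/\mathcal E(\varphi)\, .
\end{equation}

\paragraph{The case $H\neq1$.} Let $x$ be a zero of $Y$. Put $\delta=\min(H-k,k+1-H)>0$ and $U_m=\sum_{j\geq0}2^{-\delta|j-m|}M_j(x)$. For $l\leq k$ we have $\nabla^lf_\mu(x)=-\sum_{j>m}\nabla^lg_j(x)$. Therefore
\[
\mu^{H-l}|\nabla^lf_\mu(x)|\leq U_m\ \text{ for }l\leq k\, ,\qquad\mu^{H-k-1}\sup_{B(x,1/\mu)}|\nabla^{k+1}f_\mu|\leq U_m\, .
\]
So \eqref{e.good} holds on $B(x,1/\mu)$ with $K=3U_m$. Let $\varphi$ be the uniform density on this ball. Then $\mathcal E(\varphi)\leq C$, because $\beta<n$. By Lemma~\ref{l.slow}, $\sum_{m\leq m'}U_m\leq CK_0(m'+1)$ for all $m'$, so $\liminf_mU_m<\infty$. By \eqref{e.pz}, $\limsup_m\pi_m>0$.

\paragraph{The case $H=1$.} Here $n\geq2$ and $\beta=1$. Almost surely, $f_\infty$ takes both signs. Join a point where it is negative to a point where it is positive by a minimizing geodesic. A thin tube around this geodesic has coordinates $(t,z)\in[0,1]\times B$, where $B$ is a closed ball of $\R^{n-1}$. Since $f_\mu\to f_\infty$ uniformly, for large $m$ we have $\mu f_\mu(0,z)<-1$ and $\mu f_\mu(1,z)>1$ for all $z\in B$. By Lemma~\ref{l.slow}, $\|\nabla f_\mu\|_\infty\leq K_0(m+1)\leq K_0\mu$.

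For $(v,z)\in[-1,1]\times B$, let $\tau(v,z)$ be the first $t$ such that $\mu f_\mu(t,z)=v$. Let $\varphi\,dx$ be the image of the uniform probability on $[-1,1]\times B$ under $(v,z)\mapsto(\tau(v,z),z)$. This measure does have a bounded density, because $f_\mu$ is Lipschitz, and \eqref{e.good} holds with $K=1$. If $x$ and $x'$ are the images of $(v,z)$ and $(v',z')$, then
\[
\mu d(x,x')\geq c\max\Big(\mu|z-z'|,\frac{|v-v'|}{K_0\mu}\Big)\geq c'|z-z'|^{1/2}|v-v'|^{1/2}\, ,
\]
where $c'>0$ depends on the tube and on $K_0$, but not on $m$. As $n-1\geq1$, the inverse of the right-hand side is integrable. So $\mathcal E(\varphi)$ is bounded in $m$, and \eqref{e.pz} again gives $\limsup_m\pi_m>0$. This proves the first item of Theorem~\ref{t.zeros}. \qed

\subsection{Absence of singular zeros}

Assume that $H\geq H_c$. Then $H>1$, since the case $n=H=1$ is excluded. It is enough to work in the cube $Q_0=[0,1]^n$ of a small chart. Let $u$ be the field $f_\infty$ read in this chart, and put
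\[
\mathcal L(z)=\big(u(z)-\langle z,\nabla u(z)\rangle,\ \nabla u(z)\big)\in\R^{n+1}\, .
\]
For an affine function $P$, identified with its coefficients, $u-P$ and its gradient have a common zero in $Q_0$ if and only if $P\in\mathcal L(Q_0)$. Each such $P$ extends to a smooth function on $\man$ with zero average. By the Cameron--Martin theorem, $u-P$ and $u$ then have equivalent laws. By Fubini's theorem, it therefore suffices to prove that $\mathcal L(Q_0)$ has Lebesgue measure zero almost surely.

For a dyadic cube $Q\subset Q_0$ of side $2^{-j}$, let $o(Q)=2^{j(H_c-1)}\osc_Q\nabla u$. Fix $z_0\in Q$, and apply the volume-preserving shear $(\alpha,w)\mapsto(\alpha+\langle z_0,w\rangle,w)$. By Taylor's inequality, it sends $\mathcal L(Q)$ into a box with one side $C2^{-j}\osc_Q\nabla u$ and $n$ sides $C\osc_Q\nabla u$. Since $(n+1)H_c=2n$, we obtain
\begin{equation}\label{e.image}
|\mathcal L(Q)|\leq Co(Q)^{n+1}|Q|\, .
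\end{equation}
Let $Q_j(z)$ be the dyadic cube of side $2^{-j}$ containing $z$. We claim that, for each $p\geq1$ and each $z$,
\begin{equation}\label{e.osc}
\sup_Q\E[o(Q)^p]<\infty\, ,\qquad\liminf_{j\to\infty}o(Q_j(z))=0\ \text{ almost surely.}
\end{equation}
To see this, take $H'=H_c$ if $H=H_c$. Otherwise, take $H'\leq H$ with $H_c<H'<2$. Let $x$ be the point with coordinates $z$, and let $W_j=\|R_1f_\infty^{x,2^j}\|_{1,\rho}$, normalized with the exponent $H'$. Passing from the chart to normal coordinates, we get, for $\rho$ and $j$ large enough,
\[
o(Q_j(z))\leq C2^{-j(H'-H_c)}W_j+C2^{-j(2-H_c)}\|f_\infty\|_{C^1}\, .
\]
By \eqref{e.rem}, the $W_j$ have uniformly bounded moments. This proves the first part of \eqref{e.osc}, and also the second part if $H>H_c$.

Let $H=H_c$ and $\eps>0$. By Lemma~\ref{l.joint}, $W_j$ converges in law to $\|G_\infty\|_{1,\rho}$, which is smaller than $\eps$ with positive probability. Hence $\prob[\liminf_jW_j\leq\eps]>0$. Changing finitely many of the $\xi_i$ changes $W_j$ by $O(2^{-j(2-H)})$, so this is a tail event, and it has probability one. This proves \eqref{e.osc}.

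Fix $\eps>0$ and $m\in\N$. Cover $Q_0$ by the maximal dyadic cubes of side at least $2^{-m}$ with $o(Q)\leq\eps$, together with the remaining cubes of side $2^{-m}$. By \eqref{e.image},
\[
\E|\mathcal L(Q_0)|\leq C\eps^{n+1}+C\int_{Q_0}\E\Big[o(Q_m(z))^{n+1}\one\big[\min_{j\leq m}o(Q_j(z))>\eps\big]\Big]dz\, .
\]
By \eqref{e.osc}, the Cauchy--Schwarz inequality and dominated convergence, the integral tends to $0$ as $m\to\infty$. Since $\eps$ is arbitrary, $|\mathcal L(Q_0)|=0$ almost surely. This proves the second item of Theorem~\ref{t.zeros}. \qed

\end{document}
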